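\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\title[Recurrent collapse of an invasion wave]{Recurrent collapse of an invasion wave in a competition-diffusion model with three species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lotka-Volterra competition-diffusion system of three species, with constant coefficients and compactly supported initial data, need not have spreading speeds. For an open set of coefficients and an open set of initial data, the first two species invade at constant speeds. The range of the third one catches up with the second front, shrinks back to an interval of bounded length, and repeats this cycle forever on a geometrically growing time scale. The proof reduces the system, uniformly in time, to two interfaces coupled to a Fisher-KPP equation, and follows the interfaces through each cycle by explicit barriers.
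\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The joint invasion of an empty habitat by several competitors was posed as a mathematical problem by Shigesada and Kawasaki \cite{SK}. The expected outcome is a stack of fronts moving at constant speeds, and the theory developed since then is largely devoted to computing these speeds. In this paper we show that, already for three species, there may be no speed to compute. We study the system
\begin{equation}\label{eq:LV}
\begin{cases}
\partial_t u_1-d_1\partial_{xx}u_1=r_1u_1(1-u_1-a_{12}u_2-a_{13}u_3)&\text{in }(0,\infty)\times\R,\\
\partial_t u_2-\partial_{xx}u_2=u_2(1-a_{21}u_1-u_2-a_{23}u_3)&\text{in }(0,\infty)\times\R,\\
\partial_t u_3-d_3\partial_{xx}u_3=r_3u_3(1-a_{31}u_1-a_{32}u_2-u_3)&\text{in }(0,\infty)\times\R,
\end{cases}
\end{equation}
whose ten coefficients are positive constants, under the hypothesis
\begin{itemize}
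\item[(H)] each $u_i(0,\cdot)$ belongs to $C(\R;[0,1])$, is nonzero, and is compactly supported.
\end{itemize}
As in \cite{HN,LLL3}, the maximal and minimal speeds of $u_i$ are
\begin{align*}
\overline c_i&=\inf\Big\{c>0:\ \limsup_{t\to\infty}\ \sup_{x>ct}u_i(t,x)=0\Big\},\\
\underline c_i&=\sup\Big\{c>0:\ \liminf_{t\to\infty}\ \inf_{ct-1<x<ct}u_i(t,x)>0\Big\},
\end{align*}
with $\sup\emptyset=0$. A spreading speed in the sense of Aronson and Weinberger \cite{AW} can exist only if $\underline c_i=\overline c_i$.

\subsection{Spreading speeds of stacked waves}

For two species the system is order-preserving. The speeds were found by Girardin and Lam \cite{GL} when one species excludes the other, by Liu, Liu and Lam \cite{LLL1,LLL2} under weak competition, and by Carr\`ere \cite{Ca} and Peng, Wu and Zhou \cite{PWZ} under strong competition. In all of these results the maximal and minimal speeds agree.

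The order structure is lost for three species. Liu, Liu and Lam \cite{LLL3} treated \eqref{eq:LV} under the hierarchy
\begin{equation}\label{eq:hier}
d_3r_3<1<d_1r_1,\qquad a_{21}<1<a_{12},\qquad a_{31}+a_{32}<1,
\end{equation}
and some further conditions. They bounded $\overline c_3$ from above and $\underline c_3$ from below, and showed that the two bounds coincide when the third front is nonlocally pulled. We refer to the survey \cite{LWY} for the present state of the subject. These works leave open the basic question of whether $\underline c_i=\overline c_i$ for all solutions of \eqref{eq:LV} satisfying (H).

\subsection{A third species without a spreading speed}

Our main theorem answers this question in the negative, and the failure is stable under perturbation.

\begin{thma}
There is a nonempty open set $\mathcal O\subset(0,\infty)^{10}$ of coefficients with the following property. For each point of $\mathcal O$ there are a compact interval $I$ and a nonempty set $\mathcal U$ of initial data, open for the uniform norm among the data which satisfy {\rm(H)} and are supported in $I$, such that every solution of \eqref{eq:LV} starting in $\mathcal U$ satisfies
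\begin{gather}
\underline c_1=\overline c_1=c_1:=2\sqrt{d_1r_1},\qquad
\underline c_2=\overline c_2=c_2:=2\sqrt{1-a_{21}}\in(0,c_1),\label{eq:A1}\\
\underline c_3\le \frac{c_2}{10}<c_2=\overline c_3.\label{eq:A2}
\end{gather}
Moreover, $\inf_{t\ge1}\sup_{x}u_3(t,x)>0$, and
\begin{equation}\label{eq:A3}
\liminf_{t\to\infty}\int_\R u_3(t,x)\,dx<\infty,\qquad
\limsup_{t\to\infty}\frac1t\int_\R u_3(t,x)\,dx>0.
\end{equation}
The set $\mathcal U$ contains even data, and for these $\underline c_3=0$.
\end{thma}

Thus the third species never dies out, but infinitely often it loses all except a bounded part of a range whose length is of order $t$. The next result describes how this happens.

\begin{thmb}
Let $0<\theta\le1/10$. The sets $\mathcal O$ and $\mathcal U$ can be chosen so that each of the above solutions has the following structure. There are an interval $J(t)=[X_-(t),X_+(t)]$ with Lipschitz continuous end points, times $\tau_j\nearrow\infty$, and constants $C>0$, $c_*>c_2$, such that for $t\ge1$
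\begin{equation}\label{eq:B0}
u_3(t,x)\ge C^{-1}\ \text{ for }x\in J(t),\qquad u_3(t,x)\le Ce^{-\dist(x,J(t))/C}\ \text{ for }x\in\R,
\end{equation}
and the following hold for all large $j$ and for both signs.
\begin{itemize}
\item[(i)] $X_+(\tau_j)-X_-(\tau_j)\le C$ and $|X_\pm(\tau_j)|\le\theta c_2\tau_j$.
\item[(ii)] The maximum of $\pm X_\pm(t)-c_2t+\frac3{c_2}\log t$ over $[\tau_j,\tau_{j+1}]$ lies in $[-C,C]$.
\item[(iii)] $\big|\frac{\tau_{j+1}}{\tau_j}-1-\frac{c_2}{c_*}\big|\le\theta\frac{c_2}{c_*}$, and
\[
\big|\pm X_\pm(t)-c_*(\tau_{j+1}-t)\big|\le\theta c_2t\qquad\text{for }\ \tau_j+\theta(\tau_{j+1}-\tau_j)\le t\le\tau_{j+1}.
\]
\end{itemize}
\end{thmb}

By (ii), in every cycle each edge of $J(t)$ comes within a bounded distance of the front of $u_2$, logarithmic delay included. By (iii), $X_+(t)/t$ is close to a sawtooth which is periodic in $\log t$.

\begin{remark}
Our coefficients satisfy $a_{12},a_{21},a_{23},a_{32}<1<a_{13},a_{31}$, and they involve widely separated scales. In particular \eqref{eq:hier} does not hold, so there is no conflict with \cite{LLL3}. We do not decide whether $\underline c_3<\overline c_3$ can also occur under \eqref{eq:hier}.
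\end{remark}

The mechanism is as follows. The species $u_1$ and $u_3$ react quickly and exclude each other, so that $u_3$ occupies an interval with sharp edges. The species $u_2$ coexists with both, and harms $u_1$ more than $u_3$. An edge therefore moves outward where $u_2$ exceeds a certain threshold, and inward elsewhere. The equilibrium density of $u_2$ is above this threshold in the territory of $u_1$, and slightly below it in the territory of $u_3$. Hence $u_2$ acts as a renewable fuel. An edge advances until it reaches the front of $u_2$, where the fuel runs out. It then retreats through the exhausted region, faster than the fuel can recover. When the two edges meet, the interval has become too thin to keep the fuel down, and they set out again.

The main difficulty is that advance and retreat are separated by unstable motions, such as an edge locked to the front of $u_2$. One has to show that each of infinitely many encounters ends on the correct side of these. We use three ideas. First, we make the fuel relax much faster inside $J(t)$ than outside. All stages of the cycle can then be controlled by explicit barriers attached to the unknown edge. Second, we locate the front of $u_2$ up to a bounded error and apply a Liouville theorem. This shows that an arriving edge always meets the Fisher-KPP wave, whose slope rules out locking. Third, a contraction estimate shows that every collision is almost symmetric, although the solution need not be.

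\subsection{Related results}

For scalar equations, a gap between the minimal and maximal speeds can be produced by oscillating tails of the initial data \cite{HN}, by a slowly varying medium \cite{GGN}, or by a favorable patch with a prescribed oscillating velocity \cite{GGM}. There the slow oscillation is part of the data. In Theorem A it is generated by the system itself.

Complicated patterns for three competitors have been observed numerically. See Petrovskii et al.\ \cite{PKTS}, and Contento and Mimura \cite{CM}, who found reflection of colliding fronts. Several of our ingredients come from the theory of activator-inhibitor systems. The reduction to interfaces driven by a slow field is classical on bounded time intervals \cite{Chen,HNM}, and the coexistence of advancing and retreating fronts is the front bifurcation of \cite{IMN,HM}. We also rely on the theory of bistable competition fronts \cite{Ga,K,KF}, and on the results of Bramson \cite{Br}, Hamel et al.\ \cite{HNRR}, and Berestycki and Hamel \cite{BH} for the Fisher-KPP equation.

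\subsection{Organization of this paper}

Section \ref{S2} collects the facts on traveling waves that we use, and fixes the coefficients and the data. In Section \ref{S3} we reduce \eqref{eq:LV} to a free boundary problem with small errors. Section \ref{S4} treats the stages of one cycle and contains the main ideas. Theorems A and B are proved in Section \ref{S5}. The proofs of two propositions of Section \ref{S3} are given in Appendices \ref{AppA} and \ref{AppB}.

\section{Preliminaries}\label{S2}

\subsection{Two kinds of traveling waves}

For small $z\in\R$, consider the bistable system
\begin{equation}\label{eq:frozen}
P_\tau=P_{yy}+P(1-2z-P-2Q),\qquad Q_\tau=Q_{yy}+Q(1-z-2P-Q).
\end{equation}

\begin{lemma}[\cite{Ga,K,KF}]\label{lem:bistable}
There are $z_0\in(0,1/10)$ and $\delta_0,\mu,C>0$ such that the following hold for $|z|\le z_0$.
\begin{itemize}
\item[(a)] System \eqref{eq:frozen} has a unique traveling wave $\Phi_z(y-\gamma(z)\tau)$, $\Phi_z=(P_z,Q_z)$, with
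\[
P_z'>0>Q_z',\quad P_z(0)=Q_z(0),\quad \Phi_z(-\infty)=(0,1-z),\quad\Phi_z(+\infty)=(1-2z,0).
\]
The limits are approached exponentially, $\Phi_z$ is continuous in $z$ for the uniform norm, $\gamma$ is $C^1$, and $\gamma(0)=0<\gamma'(0)$.
\item[(b)] Let $\mathcal M_z$ consist of the translates of $\Phi_z(\pm\,\cdot)$ and the two constants $\Phi_z(\pm\infty)$. If a bounded solution $W$ of \eqref{eq:frozen} satisfies $\dist(W(0),\mathcal M_z)\le\delta_0$ in the uniform norm, then
\[
\dist(W(\tau),\mathcal M_z)\le Ce^{-\mu\tau}\dist(W(0),\mathcal M_z)\qquad\text{for }\tau\ge0.
\]
\end{itemize}
\end{lemma}

Here $\gamma(0)=0$ by symmetry, and $\gamma'(0)>0$ is Kan-on's monotonicity of the speed in the ratio $(1-z)/(1-2z)$ of the growth rates. Part (b) follows from the spectral gap in \cite{KF} by the principle of linearized stability \cite[Chapter 5]{He}. Its constants are uniform for small $z$, because the linearization depends continuously on $z$. We are free to decrease $\delta_0$.

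Next, consider the Fisher-KPP equation
\begin{equation}\label{eq:KPP}
V_t=V_{xx}+V(1-V).
\end{equation}
Let $U(x-2t)$ be its minimal wave, with $U(0)=1/2$. Recall that $U'<0$, and that $U(x)$ is comparable to $xe^{-x}$ as $x\to\infty$. Let $V^0$ and $V^1$ be the solutions of \eqref{eq:KPP} with initial data $\one_{[-1,1]}$ and $\frac12(1+e^{2x})^{-1}$, and set $m_0(t)=2t-\frac32\log(1+t)$.

\begin{lemma}[\cite{Br,HNRR,BH}]\label{lem:KPP}
{\rm(a)} For $V=V^0$ and for $V=V^1$ there is a bounded function $y(t)$ such that $\sup_{x\ge0}|V(t,x)-U(x-m_0(t)-y(t))|\to0$ as $t\to\infty$.

{\rm(b)} If $V\le1$ solves \eqref{eq:KPP} in $\R^2$ and $C^{-1}U(x-2t)\le V\le CU(x-2t)$ for some $C$, then $V$ is a translate of $U(x-2t)$.
\end{lemma}

Part (b) is the Liouville lemma of \cite{HNRR}. Its hypothesis forces $V\to1$ uniformly as $x-2t\to-\infty$. The maximum principle in the region where the solutions exceed $1/2$ then traps $V$ between two translates of the wave, and \cite[Theorem 3.5]{BH} applies.

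\subsection{The coefficients and the initial data}

We write \eqref{eq:LV} in the form
\begin{equation}\label{eq:sys}
\begin{cases}
\ep p_t=\ep^2Dp_{xx}+p(\rho_1-p-b_{12}v-b_{13}w),\\
v_t=v_{xx}+Gv,\qquad G:=\rho_2-b_{21}p-b_{22}v-b_{23}w,\\
\ep w_t=\ep^2D'w_{xx}+w(\rho_3-b_{31}p-b_{32}v-w),
\end{cases}
\qquad\text{with }\rho_2=1+b_{21}\rho_1 .
\end{equation}
The two systems are related by
\begin{equation}\label{eq:scale}
(p,v,w)(t,x)=\Big(\rho_1u_1,\frac{\rho_2}{b_{22}}u_2,\rho_3u_3\Big)(\rho_2t,\sqrt{\rho_2}\,x).
\end{equation}
In particular, $1-a_{21}=1/\rho_2$, and the speed $c_2$ corresponds to the speed $2$ in \eqref{eq:sys}. For fixed $\ep$ and $b_{22}$, the ten free coefficients of \eqref{eq:sys} are in homeomorphic correspondence with the coefficients of \eqref{eq:LV} such that $a_{21}<1$.

Fix $\alpha\in(0,z_0/2]$ so small that $\alpha\gamma'(0)\le1/8$ and $\frac12\le\gamma'(z)/\gamma'(0)\le2$ for $|z|\le2\alpha$. Let $n$ be a large number, and define the quantities in Table \ref{tab}.

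\begin{table}[ht]
\caption{The scales of the construction}\label{tab}
\small
\begin{tabular}{|c|c|l|}
\hline
Object&Value&Role\\\hline
$\beta$&$n^{9}$&speed of a retreating edge\\
$s$&$n^{14}$&lower bound for the speed of an advancing edge\\
$K$&$n^{44}$&the fuel relaxes at rate $K^2$ between the edges\\
$\kappa$&$n^{16}$&$\kappa K$ is the sensitivity of the edge speed to the fuel\\
$S$&$4\kappa K$&upper bound for the edge speed\\
$\ell$&$n^{-15}$&excess of fuel which sustains an advance\\
$\ell_1$&$n^{-17}$&excess of fuel below which an edge turns back\\
$q$&$2\ell_1\beta$&bound for the slope of the fuel at a retreating edge\\
$h_0$&$n^{-57}$&lower bound for half the distance between the edges\\
$\delta$&$K^{-3}$&tolerance\\\hline
\end{tabular}
\end{table}

Put $\sqrt D=\kappa K/(\alpha\gamma'(0))$, and
\[
z(v)=\alpha(v-v^*),\qquad\Gamma(g)=\sqrt D\,\gamma\big(z(\tfrac12+g)\big),
\]
where $v^*\in(\frac12,\frac12+2n^{-51}]$ is determined by $\Gamma(0)=-\beta$. Thus
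\begin{equation}\label{eq:Gamma}
\Gamma(0)=-\beta,\qquad \tfrac12\kappa K\le\Gamma'\le2\kappa K\quad\text{and}\quad|\Gamma|\le S-1\quad\text{on }[-\tfrac85,\tfrac85].
\end{equation}
With $k=\frac12+(v^*-\frac12)(2K^2-1)$, the \emph{reference coefficients} are
\begin{gather*}
D'=D,\quad\rho_1=1+2\alpha v^*,\quad\rho_3=1+\alpha v^*,\quad b_{12}=2\alpha,\quad b_{32}=\alpha,\quad b_{13}=b_{31}=2,\\
b_{21}=\frac{2K^2-1}{\alpha}+k,\qquad b_{23}=\frac{2K^2-1}{\alpha}+2k,\qquad b_{22}=1+2\alpha b_{21}.
\end{gather*}
For these values and frozen $v$, the equations for $(p,w)$ become \eqref{eq:frozen} with $z=z(v)$, in the variables $\tau=t/\ep$, $y=x/(\ep\sqrt D)$. A direct computation gives
\begin{equation}\label{eq:G}
G=1-v\ \text{ if }(p,w)=\Phi_{z(v)}(+\infty),\qquad G=K^2(1-2v)\ \text{ if }(p,w)=\Phi_{z(v)}(-\infty).
\end{equation}

Let $L_0$ be large and $L=\ep^{-1/4}$, and write $[y]=\min\{1,\max\{y,0\}\}$. The \emph{reference data} are
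\[
\hat v=[L_0+1-|x|],\quad
\hat p=[L+3-|x|]\,P_{z(\hat v)}\Big(\frac{|x|-1}{\ep\sqrt D}\Big),\quad
\hat w=[2-|x|]\,Q_{z(\hat v)}\Big(\frac{|x|-1}{\ep\sqrt D}\Big).
\]
Put $\omega=e^{-1/\ep^2}$. Coefficients of \eqref{eq:sys} are \emph{admissible} if they differ from the reference ones by less than $\omega$. Initial data are \emph{admissible} if they satisfy (H) after \eqref{eq:scale}, are supported in $[-L-3,L+3]$, and are at uniform distance less than $2\omega$ from the reference data. For example, the even datum $(\min\{\hat p,\rho_1\},\hat v,\hat w)$ is admissible. These conditions define the sets $\mathcal O$ and $\mathcal U$.

We choose first $n$ large, then $L_0$ large, and finally $\ep$ small. The constants in $O(\cdot)$ are independent of all three. Constants denoted by $C$, $C_i$, $M$, $T$, $\Lambda$ may depend on $n$, but not on $L_0$ or $\ep$. The symbol $o(1)$ refers to $\ep\to0$, and is uniform in $t$, $x$, and the admissible coefficients and data.

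From now on $(p,v,w)$ is an admissible solution. Note that $0\le p\le\rho_1$ and $0\le w\le\rho_3$. Admissibility is invariant under $x\mapsto-x$, so every statement about the right edge has a counterpart for the left edge.

\section{Reduction to a free boundary problem}\label{S3}

\subsection{The two edges}

Fix $R$ with $2\sqrt{D\rho_3}<R<2\sqrt{D\rho_1}$ for the reference coefficients, and let $\mathcal R(t)=L+Rt$. Observe that $R\ge4S$.

\begin{definition}\label{def:P}
We say that (P) holds at time $t$ if $v(t,\cdot)\le2$ and there are numbers $Y_\pm$, with $Y_+-Y_-\ge h_0$ and $|Y_\pm|\le\mathcal R(t)/2$, such that
\[
\Big|(p,w)(t,x)-\Phi_{z(v(t,x))}\Big(\frac{\max\{x-Y_+,Y_--x\}}{\ep\sqrt D}\Big)\Big|\le\delta_0\qquad\text{for }|x|\le\mathcal R(t).
\]
Let $T^*$ be the supremum of the times up to which (P) holds.
\end{definition}

We shall prove in Section \ref{S5} that $T^*=\infty$. Until then, all statements are restricted to $t\le T^*$. An assertion that some event occurs means that it occurs unless $T^*$ is reached first.

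\begin{proposition}\label{prop:edges}
We have $T^*>\ep$. There are continuous functions $X_\pm(t)$, constant for $t\le\ep$ and $C^1$ for $t\ge\ep$, with $|X_\pm(0)\mp1|\le C\ep$, $X_+-X_-\ge h_0/2$ and $|\dot X_\pm|\le S$. In terms of
\[
\xi(t,x)=\max\{x-X_+(t),X_-(t)-x\},\qquad\sigma_\pm=\pm\dot X_\pm,
\]
they satisfy:
\begin{itemize}
\item[(a)] $(p,w)=\Phi_{z(v)}\big(\xi/(\ep\sqrt D)\big)+o(1)$ for $|x|\le\mathcal R(t)$, provided that $t\ge\ep$ or $|\xi|\ge\sqrt\ep$;
\item[(b)] $\sigma_\pm=\Gamma\big(v(t,X_\pm)-\frac12\big)+o(1)$ for $t\ge\ep$;
\item[(c)] $w\le9e^{-\xi/\sqrt\ep}$ everywhere, and $v\le e^{-3|x|}$ for $|x|\ge\mathcal R(t)/2$.
\end{itemize}
For $t\ge\ep$, the points $X_\pm(t)$ are the only zeros of $w-p$ in $|x|\le\mathcal R(t)$.
\end{proposition}

The proof is given in Appendix \ref{AppA}. We call $X_\pm$ the \emph{edges} and $X_+-X_-$ the \emph{width}. The regions $\xi<0$ and $\xi>0$ are the \emph{inside} and the \emph{outside}.

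Let $G_0=1-v$ outside and $G_0=K^2(1-2v)$ inside. By \eqref{eq:G} and (a), there is $M$ such that
\begin{equation}\label{eq:GG0}
|G-G_0|\le o(1)+M\one_{\{|\xi|\le\sqrt\ep\}}\qquad\text{for }|x|\le\mathcal R(t).
\end{equation}
By (c), the function $E=(G-G_0)v$ is bounded by $o(1)+2M\one_{\{|\xi|\le\sqrt\ep\}}$ on the whole line. Hence the bounded solution of $e_t-e_{xx}+e=E$, $e(0,\cdot)=0$, is $o(1)$, by the heat kernel formula. We define the \emph{excess of fuel}
\[
g=v-\tfrac12-e .
\]
It is a strong solution of a problem with uniformly small errors. Namely, for some constant $\eta=o(1)$, $\eta\ge\omega$, we have $|g-v+\frac12|\le\eta$ and
\begin{align}
|g_t-g_{xx}-F(\xi,g)|&\le\eta,\qquad F(\xi,g):=\begin{cases}\frac14-g^2&\text{if }\xi>0,\\-K^2g(1+2g)&\text{if }\xi\le0,\end{cases}\label{eq:g}\\
|\sigma_\pm(t)-\Gamma(g(t,X_\pm(t)))|&\le\eta\qquad\text{for }t\ge\ep.\label{eq:law}
\end{align}

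A \emph{lower barrier} is a bounded function $\phi$ with $\phi_t-\phi_{xx}\le F(\xi,\phi)-\eta$ in the weak sense. An \emph{upper barrier} satisfies $\phi_t-\phi_{xx}\ge F(\xi,\phi)+\eta$. As $F$ is locally Lipschitz in $g$, the maximum principle compares $g$ with a barrier in any domain with Lipschitz lateral boundaries. For instance, the constant $\frac12+2\eta$ is an upper barrier, so that
\begin{equation}\label{eq:top}
g\le\tfrac12+2\eta,\qquad v\le1+3\eta.
\end{equation}
Since $\ep$ is chosen last, any positive margin which depends only on $n$ absorbs $\eta$. The following inequalities will be used repeatedly:
\begin{align}
&F\ge\tfrac15\ \text{ outside, if }|g|\le\tfrac15;\qquad F\le-K^2g\ \text{ inside, if }g\ge0;\label{eq:F1}\\
&F\le\tfrac14-g^2\ \text{ everywhere, if }g\ge-\delta;\label{eq:F2}\\
&F(\xi,y-\delta)\ge-2K^2y+\tfrac1{2K}\ \text{ everywhere, if }0\le y\le\tfrac1{10}.\label{eq:F3}
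\end{align}

Several barriers will be attached to $X_+$, and will be valid only under an inequality for $\sigma_+$. If the resulting bound on $g(t,X_+)$ implies, through \eqref{eq:law}, the same inequality in strict form, then both persist in time. We refer to this as the \emph{continuity argument}.

\subsection{The front of the second species}

Set
\[
m(t)=L_0+m_0(t),\qquad\underline V(t,x)=V^0\big(t,(x-L_0+1)_+\big),\qquad\overline V(t,x)=4V^1(t,x-L_0-2).
\]
Both functions are non-increasing in $x$, and $\frac12\le m'\le2$. Moreover, $\underline V$ is the supremum of the solutions $V^0(t,x-y)$ over $y\le L_0-1$. By Lemma \ref{lem:KPP}(a), $\underline V\ge C^{-1}$ for $x\le m(t)-1$.

\begin{proposition}\label{prop:front}
We have $C^{-1}\underline V(t,|x|)\le v(t,x)\le2\overline V(t,|x|)$ and $\overline V(t,\pm X_\pm(t))>\frac12$. In particular, $|X_\pm(t)|\le m(t)+C$.
\end{proposition}

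The proof is given in Appendix \ref{AppB}. We fix $C_1>1$ such that
\begin{equation}\label{eq:C1}
v(t,x)\ge C_1^{-1}\underline V(t,x)\qquad\text{for }x\ge-m(t)+1.
\end{equation}

\begin{lemma}\label{lem:wave}
There are $T\ge1$ and $C$ with the following property. Let $t_a\ge0$, and let $V$ solve \eqref{eq:KPP} for $t\ge t_a$, with $C_1^{-1}\underline V\le V\le\min\{1,2\overline V\}$ at $t=t_a$. Then there is $y$ with $|y-m(t_a+T)|\le C$ and
\[
\sup_x|V(t_a+T,x)-U(x-y)|\le\delta.
\]
\end{lemma}

\begin{proof}
The two bounds persist for $t\ge t_a$ by comparison, and $L_0$ enters only as a translation. Take any sequence of such solutions with $T\to\infty$, and move the origin to $(t_a+T,m(t_a+T))$. By Lemma \ref{lem:KPP}(a), every local limit satisfies the hypothesis of Lemma \ref{lem:KPP}(b) with a fixed constant. It is therefore $U(x-2t-y)$ with $|y|\le C$.

At the final time the convergence is uniform in $x$. On the right this follows from $V\le2\overline V$. On the left we use that $V\ge C^{-1}$ for $x\le m(t)-1$ at all times, which forces $V\to1$ uniformly as $x-m(t)\to-\infty$ and $t-t_a\to\infty$. The lemma follows by contradiction.
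\end{proof}

\begin{lemma}\label{lem:floor}
{\rm(a)} There is $C_0$ such that $g\ge-\delta$ in $\mathcal I:=\{(t,x):|x|\le m(t)-C_0\}$. Consequently $\sigma_\pm(t)\ge-\beta-1$ whenever $(t,X_\pm(t))\in\mathcal I$.

{\rm(b)} If $t\ge1$ and the width is at least $2$, then $g\le2\delta+e^{\nu(x-X_+)}$ for $X_+-1\le x\le X_+$, where $\nu=K/(16\kappa)$. In particular, $g(t,X_+-1)\le3\delta$.
\end{lemma}

\begin{proof}
(a) By Proposition \ref{prop:front}, $g\ge g_1$ for $|x|\le m(t)-1$, where $g_1\in(-\frac12,-\delta)$ depends only on $n$. On $[g_1,-\delta]$ we have $F\ge\mu_1>0$, both inside and outside. Given $(t,x)\in\mathcal I$, the function
\[
\phi(t',x')=-\delta-\tfrac{\mu_1}4(t-t')-\tfrac{\mu_1}8(x'-x)^2
\]
is a lower barrier on $\{\phi>g_1,\ 0<t'\le t\}$. For large $C_0$, this set lies in $\{|x'|\le m(t')-1\}$. Since $g(0,x')>0$ for $|x'|\le L_0$, we obtain $g(t,x)\ge-\delta$. The bound on $\sigma_\pm$ follows from \eqref{eq:Gamma} and \eqref{eq:law}.

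(b) As $\nu S+\nu^2\le K^2/2$, the function $\phi=\delta+e^{\nu(x-X_+)}+e^{\nu(X_--x)}+e^{-K^2t/2}$ satisfies $\phi_t-\phi_{xx}\ge-K^2\phi+K^2\delta$. By \eqref{eq:F1} it is an upper barrier inside, and it exceeds $1$ on the parabolic boundary. This gives (b).
\end{proof}

We call $\mathcal C=\{(t,x):|x|\le\frac23m(t)\}$ the \emph{core}. Since $L_0$ is chosen after the constants $C$, $T$, $\Lambda$, every point whose distance to $\mathcal C$ is bounded in terms of $n$ belongs to $\mathcal I$. So $g\ge-\delta$ at all such points, and we shall use this without further comment.

\section{The stages of one cycle}\label{S4}

\subsection{The advance}

For $A,k>0$ define the non-decreasing $C^1$ function
\[
\psi_{A,k}(y)=\begin{cases}\dfrac{Ak}{4K}(1+2Ky)_+^2&\text{for }y\le0,\\[2mm]\dfrac{Ak}{4K}+A(1-e^{-ky})&\text{for }y\ge0.\end{cases}
\]
It satisfies
\begin{equation}\label{eq:psi}
\psi_{A,k}'-\psi_{A,k}''\le-2K^2\psi_{A,k}\ \text{ for }y<0,\qquad\psi_{A,k}''=-k\psi_{A,k}'\ \text{ for }y>0.
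\end{equation}
With $T$ from Lemma \ref{lem:wave}, set
\[
\Lambda=ST+1,\qquad\Theta(y)=\tfrac1{100}(y-\Lambda)_+^2,\qquad\Psi=\psi_{1/50,1}-\Theta .
\]

\begin{definition}
The right edge is \emph{primed} at a time $t_0\ge\ep$ if $(t_0,X_+(t_0))\in\mathcal C$ and
\[
g(t_0,X_+(t_0)+y)\ge\Psi(y)-\delta\qquad\text{for }-1\le y\le\Lambda+2.
\]
\end{definition}

\begin{lemma}\label{lem:advance}
If the right edge is primed at $t_0$, then there is $t_1\ge t_0+T$ such that $\sigma_+\ge s$ on $[t_0,t_1]$ and
\begin{equation}\label{eq:arrive}
X_+(t_1)\ge m(t_1)-C,\qquad\int_{X_+(t_1)}^\infty(g(t_1,x)-4\delta)_+\,dx=O(n^{-26}).
\end{equation}
\end{lemma}

\begin{proof}
Write $x_0=X_+(t_0)$ and $\psi=\psi_{\ell,s}$. Since $\ell s=1/n$, we have $\psi\le2\ell$ and $\psi\le\psi_{1/50,1}$. By \eqref{eq:Gamma} and \eqref{eq:law},
\begin{equation}\label{eq:go}
g(t,X_+)\ge\psi(0)-\delta\quad\text{implies}\quad\sigma_+\ge\tfrac18ns-2\beta>s.
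\end{equation}

\step1 We show that $\sigma_+\ge s$ on $[t_0,t_0+T]$. On this time interval, and for $x_0-1\le x\le x_0+\Lambda+2$, consider
\[
\phi=\psi(x-X_+(t))-\Theta(x-x_0)-\delta .
\]
Note that $X_++n^{-13}\le x_0+\Lambda$. Suppose that $\sigma_+\ge s$. By \eqref{eq:psi}, we have $\phi_t-\phi_{xx}\le\frac1{50}$ for $x>X_+$, and $\phi_t-\phi_{xx}\le-2K^2\psi$ for $x<X_+$. So $\phi$ is a lower barrier, by \eqref{eq:F1} and \eqref{eq:F3}. It lies below $g$ at $t=t_0$, and $\phi\le-\delta\le g$ on the lateral boundary. In view of \eqref{eq:go}, the continuity argument gives $g\ge\phi$ and $\sigma_+\ge s$.

\step2 Let $t_1$ be the first time $t\ge t_0+T$ at which $g(t,X_++n^{-13})\le2\ell$. On $[t_0+T,t_1]$ we repeat Step 1 with $\phi=\psi(x-X_+)-\delta$, in the domain $x_0-1\le x\le X_++n^{-13}$. We conclude that
\begin{equation}\label{eq:burn}
\sigma_+\ge s\quad\text{and}\quad g\ge-\delta\ \text{ for }x_0-1\le x\le X_+,\qquad t_0\le t\le t_1.
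\end{equation}
The time $t_1$ is finite, because $X_+\le m+C$ and $s>2$.

\step3 We identify the profile ahead of the edge at time $t_1$. Put $t_a=t_1-T$ and $x_a=X_+(t_a)$. Let $V$ solve \eqref{eq:KPP} for $t\ge t_a$, with $V(t_a,x)=1$ for $x\le x_a$ and $V(t_a,x)=\min\{v(t_a,x),1\}$ for $x>x_a$. By Proposition \ref{prop:front} and \eqref{eq:C1}, Lemma \ref{lem:wave} applies. Thus $|V(t_1,x)-U(x-y)|\le\delta$ for all $x$, with $|y-m(t_1)|\le C$.

Let $d=V-\frac12-g$. For $x>X_+$ we have $d_t-d_{xx}\le2|d|+\eta$. Since $\sigma_+\ge s$, the maximum principle yields
\[
d\le2e^{-s(x-X_+)/2}+3\eta e^{3(t-t_a)}\qquad\text{for }x\ge X_+.
\]
For $x>x_a$ we have $d_t-d_{xx}\ge-2|d|-\eta$, by \eqref{eq:burn} and \eqref{eq:F2}. Hence
\[
-d\le\big(2e^{-(x-x_a)}+3\eta\big)e^{3(t-t_a)}\qquad\text{for }x\ge x_a.
\]
As $X_+(t_1)-x_a\ge sT$, the second estimate gives
\begin{equation}\label{eq:ahead}
g(t_1,x)\le U(x-y)-\tfrac12+3\delta\qquad\text{for }x\ge X_+(t_1).
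\end{equation}
The first one, evaluated at $x=X_+(t_1)+n^{-13}$, gives
\[
U(X_+(t_1)+n^{-13}-y)-\tfrac12\le2\ell+2e^{-n/2}+2\delta\le3\ell .
\]
Since $U(0)=\frac12$ and $U'<0$, it follows that $y-X_+(t_1)\le O(n^{-13})$. This proves the first part of \eqref{eq:arrive}. By \eqref{eq:ahead}, the integrand in the second part vanishes for $x\ge y$ and is $O(n^{-13})$ for $X_+(t_1)\le x\le y$. This proves the second part.
\end{proof}

\subsection{The reversal and the retreat}

Put $g_0=2q/K$, and
\[
\chi(y)=\tfrac12+\tfrac12\big(1+\tfrac12Ky\big)_+^2\ \text{ for }y\le0,\qquad\chi(y)=1\ \text{ for }y\ge0.
\]
Then $\frac12\le\chi\le1$ and $\chi'(0-)=K/2$. For $y<0$ we have $0\le\chi'\le K\chi$ and $\chi''\le K^2\chi/2$.

\begin{lemma}\label{lem:retreat}
Let $t_1$ be as in Lemma \ref{lem:advance}, and suppose that the width is at least $2$ on $[t_1,t_2]$. Then
\begin{equation}\label{eq:retreat}
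g(t,X_+(t))\le g_0\quad\text{and}\quad\sigma_+(t)\le-(1-9/n)\beta\qquad\text{for }t_1+1\le t\le t_2.
\end{equation}
\end{lemma}

\begin{proof}
We work in the region $x\ge X_+-1$, where $\xi=x-X_+$. On its left boundary $g\le3\delta$, by Lemma \ref{lem:floor}(b). All barriers below exceed $3\delta$.

\step1 We show that $g\le\ell_1$ in this region for $t_1+\ell_1\le t\le t_1+2\ell_1$. Let $H$ solve the heat equation with $H(t_1,\cdot)=(g(t_1,\cdot)-4\delta)_+\one_{\{x\ge X_+(t_1)-1\}}$. By \eqref{eq:arrive} and Lemma \ref{lem:floor}(b), its mass is at most $O(n^{-26})+1/\nu=O(n^{-26})$. By \eqref{eq:F2}, $4\delta+(t-t_1)/3+H$ is an upper barrier. On the stated time interval, this gives
\[
g\le4\delta+\tfrac23\ell_1+O(n^{-26})\ell_1^{-1/2}\le\ell_1.
\]

\step2 We show that the edge turns back. Let $\lambda(t)$ solve $\dot\lambda=-\lambda^3/5$ with $\lambda(t_1+\ell_1)=K/2$. It reaches the value $\beta$ at a time $t'\le t_1+\ell_1+\frac52\beta^{-2}\le t_1+2\ell_1$. For $t_1+\ell_1\le t\le t'$ and $-1\le\xi\le1/\lambda$, consider
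\[
\phi=\frac{4\ell_1\lambda}K\chi(\xi)+\ell_1(2\lambda\xi_+-\lambda^2\xi_+^2).
\]
This function is $C^1$ and non-decreasing in $\xi$. It is at least $\ell_1$ at the initial time and at $\xi=1/\lambda$. Suppose that $\sigma_+\le\lambda/4$. Using $\beta\le\lambda\le K/2$, we find
\begin{align*}
\phi_t-\phi_{xx}&\ge-\big(\tfrac1{20}+\tfrac18+\tfrac12\big)K^2\phi\ge-\tfrac34K^2\phi&&\text{for }\xi<0,\\
\phi_t-\phi_{xx}&\ge\big(-\tfrac25-\tfrac1{10}-\tfrac12+2\big)\ell_1\lambda^2\ge n&&\text{for }\xi>0.
\end{align*}
So $\phi$ is an upper barrier. Conversely, $g\le\phi$ at $\xi=0$ implies $\sigma_+\le8\kappa\ell_1\lambda=8\lambda/n<\lambda/4$. By the continuity argument, $g\le\phi$. Together with Step 1, this yields
\begin{equation}\label{eq:cap}
g\le g_0\chi(\xi)+q\xi_+\qquad\text{for }\xi\ge-1
\end{equation}
at time $t'$.

\step3 We show that \eqref{eq:cap} persists up to $t_2$. Denote its right-hand side, which is $C^1$ in $\xi$, by $\phi$. By \eqref{eq:top} it suffices to consider $\xi\le1/q$. If $\sigma_+\le-\beta/2$, then $\phi_t-\phi_{xx}\ge-K^2\phi/2$ for $\xi<0$, and $\phi_t-\phi_{xx}\ge q\beta/2=n$ for $\xi>0$. So $\phi$ is an upper barrier. Conversely, $g(t,X_+)\le g_0$ implies
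\[
\sigma_+\le-\beta+4\kappa q+\eta\le-(1-9/n)\beta .
\]
The continuity argument completes the proof.
\end{proof}

\subsection{The collision}

We first show that the two edges cannot annihilate.

\begin{lemma}\label{lem:survive}
If $t\ge1$, $(t,X_+(t))\in\mathcal C$, and the width at time $t$ is at most $2h_0$, then $\sigma_+(t)>0$ and $\sigma_-(t)>0$.
\end{lemma}

\begin{proof}
Let $y$ be the space variable centered at the midpoint of $[X_-(t),X_+(t)]$. By Lemma \ref{lem:floor}(a), for $t-\beta^{-2}\le t'\le t$ the inside is contained in the set where
\[
\xi':=|y|-h_0-2\beta(t-t')\le0.
\]

\step1 We show that the fuel has recovered a little near the edges. For these $t'$ and $0\le\xi'\le1/\beta$, the function
\[
\phi=-\delta+\tfrac1{30}(t'-t+\beta^{-2})\,\beta\xi'(1-\beta\xi')
\]
satisfies $\phi_{t'}-\phi_{yy}\le\frac1{30}(\frac14+2+2)<\frac16$, and it equals $-\delta$ on the parabolic boundary. Hence $g\ge\phi$. Put $r=n^{-33}$, so that $h_0=\beta r^2$. For $t-r^2\le t'\le t$ and $r/2\le|y|\le r$, we have $r/4\le\xi'\le r$, and therefore
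\begin{equation}\label{eq:A}
g\ge-\delta+A,\qquad A:=\frac r{480\beta}.
\end{equation}

\step2 We show that the inside is too thin to absorb this fuel. For $t'\ge t-r^2$ it lies in $\{|y|\le3h_0\}$. Let $\zeta(y)$ solve $\zeta''=\one_{\{|y|\le3h_0\}}$ with $\zeta(0)=\zeta'(0)=0$. For $|y|\le r$ we have $0\le2K^2\zeta\le6K^2h_0r=6n^{-2}$. On $[t-r^2,t]\times[-r,r]$, consider
\[
\phi=-\delta+\frac A4\Big(\frac{y^2+t'-t}{r^2}+\frac12\Big)+2K^2A\zeta(y).
\]
Then $\phi\le-\delta+A$ everywhere, and $\phi\le-\delta$ if $t'=t-r^2$ and $|y|\le r/2$. By \eqref{eq:A}, $\phi\le g$ on the parabolic boundary. Furthermore,
\[
\phi_{t'}-\phi_{yy}=-\frac A{4r^2}-2K^2A\one_{\{|y|\le3h_0\}}\le F(\xi,\phi)-\frac A{4r^2}.
\]
Thus $g(t,X_\pm(t))\ge A/8-\delta$. Since $\kappa KA=n^{18}/480$ is much larger than $\beta$, the lemma follows from \eqref{eq:Gamma} and \eqref{eq:law}.
\end{proof}

Next we show that the two edges cannot escape together to one side. Write $\bar X=(X_++X_-)/2$.

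\begin{lemma}\label{lem:drift}
Suppose that both edges satisfy the inequalities in \eqref{eq:retreat} on $[\tau-L_0/(2\beta),\tau]$, that the width at time $\tau$ is $10\beta$, and that $|X_\pm(\tau)|\le m(\tau)/2$. Then
\[
|\bar X(t)-\bar X(\tau)|\le1\qquad\text{for }\tau\le t\le\tau+6\beta .
\]
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence with $L_0\to\infty$ and $\eta\to0$. Move the origin to $(\tau,\bar X(\tau))$ and pass to a limit, using parabolic estimates and $|\dot X_\pm|\le S$. We obtain a solution $(g,X_\pm)$ of \eqref{eq:g} and \eqref{eq:law}, with $\eta=0$, on a time interval $(-\infty,t_*]$, $t_*>0$. It satisfies $|\bar X(t_*)-\bar X(0)|=1$ and $-\delta\le g\le\frac12$, and $g_x$ is bounded. For $t\le0$, the width is at least $10\beta$ and \eqref{eq:retreat} holds for both edges.

Since $F\ge\min\{\frac15,\frac12K^2|g|\}$ for $-\delta\le g<0$, comparison with an ODE from $t=-\infty$ shows that $g\ge0$. Consequently $\partial_gF\le-K^2\one_{\{\xi<0\}}$. We shall prove that $\bar X$ is constant, which is a contradiction.

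\step1 We show that $|g_x|\le10q$ for $t\le0$. Let $\mathcal L=\partial_t-\partial_{xx}+K^2\one_{\{\xi<0\}}$, and let $\Sigma$ be the sum of the Dirac masses in $x$ at $X_+(t)$ and $X_-(t)$. The jump of $F$ across either edge is at most $\frac14+2K^2g_0\le5Kq$. Differentiating the equation and using Kato's inequality, we get $\mathcal L|g_x|\le5Kq\,\Sigma$. Put
\[
\chi_1(y)=\chi(y)+\frac K\beta\big(e^{\beta y_+/4}-1\big).
\]
Because $\sigma_\pm\le-\beta/2$, a direct computation gives
\begin{equation}\label{eq:chi1}
\mathcal L[\chi(\xi)]\ge\tfrac12K\Sigma,\qquad\mathcal L[\chi_1(\xi)]\ge\max\{\chi_1(\xi),\ \beta K/16\}.
\end{equation}
Therefore $|g_x|\le10q\chi(\xi)+Ce^{-(t-t_0)}\chi_1(\xi)$ for $t_0\le t\le0$. Let $t_0\to-\infty$.

\step2 We show that the solution is symmetric for $t\le0$. Let $h$ be half the width, and
\[
d(t,y)=g(t,\bar X+y)-g(t,\bar X-y).
\]
In the variable $y$ we have $\xi=|y|-h(t)$, and the equation for $d$ implies
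\begin{equation}\label{eq:odd}
\mathcal L|d|\le2|\dot{\bar X}|\sup_x|g_x|,\qquad|\dot{\bar X}(t)|\le\kappa K|d(t,h(t))|.
\end{equation}
Here $\mathcal L$ acts in $(t,y)$, and the second inequality comes from \eqref{eq:Gamma} and \eqref{eq:law}. As $\dot h\le-\beta/2$, the inequalities \eqref{eq:chi1} hold in these variables as well. Let $\Delta=\sup_{t\le0}|\dot{\bar X}|$. Arguing as in Step 1, we find
\[
|d|\le\frac{320\,q\Delta}{\beta K}\chi_1(\xi),\qquad\text{whence}\qquad\Delta\le\frac{320\,\kappa q}\beta\Delta=\frac{640}n\Delta .
\]
So $\Delta=0$, and $d=0$ for $t\le0$.

\step3 For $t\ge0$, \eqref{eq:odd} gives $\sup_y|d(t,y)|\le C\int_0^t\sup_y|d(t',y)|\,dt'$. By Gronwall's inequality $d=0$, and so $\dot{\bar X}=0$ up to time $t_*$.
\end{proof}

\begin{lemma}\label{lem:prime}
Under the hypotheses of Lemma \ref{lem:drift}, suppose also that $\sigma_\pm\le-1$ on $[\tau,\tau+1]$. Then each edge is primed at some time in $[\tau,\tau+6\beta]$.
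\end{lemma}

\begin{proof}
Let $Y(t)=X_+(\tau)+1-(t-\tau)$, and let $t_0$ be the first time after $\tau$ with $X_+=Y$. On $[\tau,\tau+1]$ we have $X_+\le Y-1$. By Lemma \ref{lem:drift}, $X_+\ge\bar X(\tau)-1$ on $[\tau,\tau+6\beta]$. Hence $\tau+1\le t_0\le\tau+5\beta+2$. For $\tau\le t\le t_0$ and $-1\le x-Y\le\Lambda+2$, consider
\[
\phi=\Psi(x-Y(t))-\delta-\tfrac1{25}(\tau+1-t)_+ .
\]
On the parabolic boundary, $\phi\le-\delta\le g$. Points with $x>Y$ or $t<\tau+1$ are outside, and there $\phi_t-\phi_{xx}\le\frac1{10}$ and $|\phi|\le\frac15$. At the remaining points, $\phi_t-\phi_{xx}\le-2K^2\Psi$ by \eqref{eq:psi}. So $\phi$ is a lower barrier, by \eqref{eq:F1} and \eqref{eq:F3}. The inequality $g\ge\phi$ at time $t_0$ says that the right edge is primed. The left edge is treated in the same way.
\end{proof}

\section{Proof of Theorems A and B}\label{S5}

\begin{proposition}\label{prop:cycle}
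We have $T^*=\infty$. There are times $\ep=\tau_0<\tau_1<\cdots$, tending to infinity, such that the following hold for $j\ge0$, with $m_j=m(\tau_j)$.
\begin{itemize}
\item[(i)] There are $t_j^\pm\in(\tau_j,\tau_{j+1})$ with $\pm X_\pm(t_j^\pm)\ge m(t_j^\pm)-C$.
\item[(ii)] $\pm X_\pm(t)=m_j-\beta(t-\tau_j)+O(m_j/n)$ for $\tau_j+4m_j/s\le t\le\tau_{j+1}$.
\item[(iii)] The width at time $\tau_{j+1}$ is $10\beta$. Moreover,
\[
X_\pm(\tau_{j+1})=O(m_j/n),\qquad\tau_{j+1}-\tau_j=(1+O(1/n))\,m_j/\beta.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction, with the following hypothesis: the width is at least $2h_0$ up to time $\tau_j$, we have $|X_\pm(\tau_j)|\le m_j/2$, and each edge is primed at some time in $[\tau_j,\tau_j+6\beta]$. For $j=0$ this holds, with both edges primed at time $\ep$, because $g(\ep,x)=\frac12+o(1)$ for $|x|\le L_0-1$. Assume the hypothesis for some $j$.

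\step1 The edges reach the fronts of the fuel. On $[\tau_j,\tau_j+6\beta+1]$ they stay in the core. The width remains at least $2h_0$ there, by Lemma \ref{lem:survive} if $j\ge1$, and by Lemma \ref{lem:advance} if $j=0$.

Let $t_j^\pm$ be the arrival times given by Lemma \ref{lem:advance}. They exceed $\tau_j+6\beta+1$, since each edge has to cover a distance at least $m_j/4$ at speed at most $S$. So the width at time $\tau_j+6\beta+1$ is at least $2s$. From $\sigma_\pm\ge s$, $|X_\pm|\le m+C$ and $m'\le2$, we also get $t_j^\pm\le\tau_j+3m_j/s$.

\step2 Both edges turn back. By \eqref{eq:arrive} and Lemma \ref{lem:floor}(a),
\begin{equation}\label{eq:low}
\pm X_\pm(t)\ge m_j-C-(\beta+1)(t-\tau_j)\qquad\text{for }t\ge t_j^\pm,
\end{equation}
as long as the right-hand side is at least $-m_j/2$. Up to the time $t_j'=\tau_j+4m_j/s$, the right-hand side is at least $\frac9{10}m_j$. Before $t_j^\pm$ the corresponding edge moves outward. Hence the width is at least $2s$ on $[\tau_j+6\beta+1,t_j']$. By Lemma \ref{lem:retreat}, both edges satisfy \eqref{eq:retreat} from time $t_j'$ until the width equals $2$. During this period,
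\begin{equation}\label{eq:up}
\pm X_\pm(t)\le m(t_j')+C-(1-9/n)\beta(t-t_j').
\end{equation}

\step3 The edges meet in the core and are primed again. Let $\tau_{j+1}$ be the first time after $t_j'$ at which the width is $10\beta$. By \eqref{eq:up}, $\tau_{j+1}\le\tau_j+\frac65m_j/\beta$, so \eqref{eq:low} holds up to $\tau_{j+1}$. Since $\beta/s=n^{-5}$ and $m_j\ge L_0$ is large, \eqref{eq:low} and \eqref{eq:up} imply (ii), and then (iii).

In particular, $\tau_{j+1}-t_j'\ge L_0/(2\beta)$ and $|X_\pm(\tau_{j+1})|\le m_{j+1}/2$. By Lemma \ref{lem:floor}(a), the width exceeds $2$ on $[\tau_{j+1},\tau_{j+1}+1]$, so the retreat continues on this interval. Lemma \ref{lem:prime} now shows that the induction hypothesis holds for $j+1$.

\step4 We show that $T^*=\infty$. Each cycle lasts at least $L_0/(2\beta)$. Thus, if $T^*$ were finite, Steps 1--3 would show that the width at time $T^*$ is at least $2h_0$. At this time we also have $|X_\pm|\le2+ST^*<\mathcal R(T^*)/2$, $v\le1+3\eta$, and Proposition \ref{prop:edges}(a). So all inequalities in Definition \ref{def:P} hold strictly with $Y_\pm=X_\pm(T^*)$. By continuity (P) holds slightly beyond $T^*$, a contradiction.
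\end{proof}

\begin{proof}[Proof of Theorem B]
Parts (a) and (c) of Proposition \ref{prop:edges} give \eqref{eq:B0}. Note that $m_j/\tau_j\to2$. Under the change of variables \eqref{eq:scale}, $m(t)$ becomes $c_2t-\frac3{c_2}\log t$ plus a bounded function, and the speed $\beta$ becomes $c_*:=\beta c_2/2$. Assertion (ii) follows from Propositions \ref{prop:front} and \ref{prop:cycle}(i). Assertions (i) and (iii) follow from Proposition \ref{prop:cycle}(ii) and (iii), provided that $n$ is large in terms of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:front} and Lemma \ref{lem:KPP}(a), $\underline c_2=\overline c_2=c_2$. Comparison with the linearized equation gives $\overline c_1\le c_1$. For $x\ge\mathcal R(t)$, both $v$ and $w$ tend to zero uniformly as $t\to\infty$, by Lemma \ref{lem:far}. Thus, for every speed between $R$ and $2\sqrt{D\rho_1}$, the equation for $p$ has small compactly supported subsolutions which travel at that speed for large times \cite{AW}. This gives $\underline c_1\ge c_1$, and \eqref{eq:A1} follows.

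The estimates \eqref{eq:B0} and Theorem B(ii) show that $\overline c_3=c_2$. Suppose that $c>0$ and that $u_3(t,ct)$ is bounded away from zero for large $t$. By \eqref{eq:B0}, the distance from $c\tau_j$ to $J(\tau_j)$ is bounded, so $c\le\theta c_2$ by Theorem B(i). This proves \eqref{eq:A2}. For even data $X_-=-X_+$, so the intervals $J(\tau_j)$ are uniformly bounded and no such $c$ exists.

Finally, \eqref{eq:B0} gives $\sup_xu_3\ge C^{-1}$ and $C^{-1}|J(t)|\le\int u_3\,dx\le C|J(t)|+2C^2$. Hence \eqref{eq:A3} follows from Theorem B(i) and (iii).
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:edges}}\label{AppA}

We begin with estimates near the leading front. They do not depend on (P).

\begin{lemma}\label{lem:far}
For all $t\ge0$, we have
\[
v\le e^{-3|x|}\ \text{ if }|x|\ge\tfrac12\mathcal R(t),\qquad w\le e^{-2|x|/\sqrt\ep}\ \text{ if }|x|\ge\mathcal R(t)-2,
\]
and $p=\rho_1+o(1)$ if $\big||x|-\mathcal R(t)\big|\le1$.
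\end{lemma}

\begin{proof}
Comparison with the linearized equations gives
\[
v\le2e^{-\sqrt{\rho_2}\,(|x|-L_0-1-2\sqrt{\rho_2}\,t)},\qquad w\le\rho_3\,e^{-\ep^{-1}\sqrt{\rho_3/D'}\,(|x|-2-2\sqrt{D'\rho_3}\,t)}.
\]
The first two claims follow, since $K^2\le\rho_2=O(K^2)$, $R\ge16\kappa K$, and $R>2\sqrt{D'\rho_3}$.

Let $\delta'>0$ be so small that $R<2\sqrt{D(\rho_1-\delta')}$. By \cite{AW}, the equation $D\phi''+R\phi'+\phi(\rho_1-\delta'-\phi)=0$ has a solution which is positive on a bounded interval, vanishes at its ends, and has maximum $\phi(0)=\rho_1-2\delta'$. Extend it by zero. For small $\ep$ and $|x_0-L|\le1$, the function $\phi((x-x_0-Rt)/\ep)$ is supported where $b_{12}v+b_{13}w\le\delta'$. It is therefore a subsolution for $p$, and it lies below $p$ initially. Hence $\rho_1-2\delta'\le p\le\rho_1$ in the strip in question.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edges}]
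As long as $v\le2$, the function $v_t-v_{xx}$ is bounded. Since $v(0,\cdot)$ is within $2\omega$ of a Lipschitz function,
\[
|v(t,x)-v(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}+\omega\big),
\]
and the last term may be omitted for $t,t'\ge\ep/2$.

Take any sequence of admissible solutions with $\ep\to0$, and points $(t_\ep,x_\ep)$ with $|x_\ep|\le\mathcal R(t_\ep)$ and $t_\ep\le\max\{T^*,2\ep\}$. Set
\[
W_\ep(\tau,y)=(p,w)(t_\ep+\ep\tau,\ x_\ep+\ep\sqrt D\,y).
\]
By Schauder estimates, a subsequence converges in $C^{1,2}_{\rm loc}$ to a solution $W$ of \eqref{eq:frozen} on $(-\tau_*,0]\times\R$. Here $z=\lim z(v(t_\ep,x_\ep))$ and $\tau_*=\lim t_\ep/\ep$.

\step1 We show that $W(\tau)\in\mathcal M_z$ for all $\tau$. If $\tau_*<\infty$, the rescaled initial data converge locally uniformly to an element of $\mathcal M_z$, and the claim follows from uniqueness. This case also shows that, for $t\le2\ep$, the estimate in (P) holds with error $o(1)$ and $Y_\pm=\pm(1+\Gamma(\frac12)t)$. In particular $T^*>\ep$.

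If $\tau_*=\infty$, then (P) and Lemma \ref{lem:far} give $\dist(W(\tau),\mathcal M_z)\le\delta_0$ for all $\tau\le0$. Indeed, the two points $Y_\pm$ are at least $h_0$ apart, so at most one of them is seen in the limit. Applying Lemma \ref{lem:bistable}(b) from times $\tau\to-\infty$, we obtain the claim.

\step2 We define the edges and prove (a) and (b). Let $t_\ep\ge\ep$, and let $Y_\pm$ be given by (P) at time $t_\ep$. Recall that $\delta_0$ is small. If $|x_\ep-Y_\pm|/\ep\to\infty$ for both signs, then $W(0)$ is within $\delta_0$ of one of the two constants, and so it equals this constant. Otherwise $W(0)$ is within $\delta_0$ of a front. It is then a front with the same orientation, whose center is displaced by a bounded amount.

It follows that, for $t\ge\ep$ and small $\ep$, the function $w-p$ has exactly two zeros $X_\pm(t)$ in $|x|\le\mathcal R(t)$. They are nondegenerate and lie within $C\ep$ of $Y_\pm$. By the implicit function theorem they are $C^1$, with $\dot X_\pm=-(w-p)_t/(w-p)_x$. Since every limit $W$ is a constant or an exact traveling wave, and $P_z(0)=Q_z(0)$, we obtain (a) and (b). Then $|\dot X_\pm|\le S$ by \eqref{eq:Gamma}. For $t\le\ep$ we put $X_\pm(t)=X_\pm(\ep)$, and (a) follows from Step 1.

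\step3 We prove (c). The bound on $v$ is in Lemma \ref{lem:far}. In the region where $\xi\ge\sqrt\ep$ and $|x|\le\mathcal R(t)$, part (a) gives $\rho_3-b_{31}p-b_{32}v\le-\frac12$. There $\phi=9e^{-\xi/\sqrt\ep}$ satisfies $|\ep\phi_t-\ep^2D'\phi_{xx}|\le C\sqrt\ep\,\phi$, so it is a supersolution for $w$. It exceeds $w$ at $t=0$, for $\xi\le\sqrt\ep$, and, by Lemma \ref{lem:far}, for $|x|\ge\mathcal R(t)$. This proves (c).
\end{proof}

\section{Proof of Proposition \ref{prop:front}}\label{AppB}

The error in \eqref{eq:g} is too large in the tail of $v$, so here we work with $v$ itself. To absorb the last term in \eqref{eq:GG0}, let $\vartheta$ be a smooth cutoff function supported in $(-1,1)$ and equal to $1$ near $0$, and set
\[
\zeta(y)=8M\sqrt\ep\,\big(2-\sqrt{y^2+\ep}\,\big)\vartheta(y),\qquad Z=\zeta(x-X_+)+\zeta(x-X_-).
\]
Then $Z$ vanishes for $\xi\ge1$, and
\begin{equation}\label{eq:Z}
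Z\ge0,\qquad Z+|Z_x|=o(1),\qquad Z_t-Z_{xx}\ge M\one_{\{|\xi|\le\sqrt\ep\}}-o(1).
\end{equation}

\subsection{The upper bound}

The function $\overline V$ solves $\overline V_t=\overline V_{xx}+\overline V(1-\overline V/4)$. The initial value $f$ of $V^1$ satisfies $-2f\le f'<0$ and $-\frac12f\le f''\le4f$, and $f\le\frac12$. Comparing $V^1$ with multiples of its translates in $x$ and $t$, we obtain
\begin{equation}\label{eq:Vbar}
-2\overline V\le\overline V_x<0,\qquad0\le\overline V_t\le5\overline V,\qquad|\overline V_{xx}|\le5\overline V.
\end{equation}
In particular, $\overline V\ge\frac32$ for $x\le L_0+1$, and $\overline V\ge e^{-2x}$ for $x\ge0$. We claim that
\begin{equation}\label{eq:claim}
v<\overline Ve^Z\ \text{ on }\R,\qquad\overline V(t,X_+(t))>\tfrac12 .
\end{equation}
Both inequalities hold at $t=0$, and the first always holds for $|x|\ge\mathcal R(t)/2$. Suppose that \eqref{eq:claim} fails for the first time at $t=\bar t$.

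\step1 The second inequality cannot fail at $\bar t$. Otherwise $v(\bar t,X_+)\le\frac12+o(1)$, so $\dot X_+(\bar t)<0$ by Proposition \ref{prop:edges}(b). By \eqref{eq:Vbar}, $\overline V(t,X_+(t))$ then has a positive derivative at $\bar t$, which is impossible. Consequently, for $t\le\bar t$, we have $\overline V>\frac12$ for $x\le X_+$, and $\overline V\ge\frac12e^{-2\xi}$ for $x\ge X_+$.

\step2 We show that, for $t\le\bar t$,
\begin{equation}\label{eq:slave}
\rho_1-p\le(b_{12}+o(1))\overline V\qquad\text{for }X_++1\le x\le\mathcal R(t)/2.
\end{equation}
In the larger region $X_++\frac14\le x\le\mathcal R(t)$, Proposition \ref{prop:edges} gives $p\ge\frac12$ and $w=o(1)\overline V$. Hence $\pi=\rho_1-p$ satisfies
\[
\ep\pi_t-\ep^2D\pi_{xx}+p\pi=p(b_{12}v+b_{13}w)\le p(b_{12}+\eta')\overline V
\]
for some constant $\eta'=o(1)$, $\eta'\ge\sqrt\ep$. By \eqref{eq:Vbar},
\[
(b_{12}+2\eta')\overline V+2e^{-(\xi-1/4)/\sqrt\ep}+2e^{(x-\mathcal R(t))/\sqrt\ep}
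\]
is a supersolution, and it exceeds $\pi$ on the lateral boundary. It also does so at $t=0$, where $\pi\le b_{12}\hat v+e^{-1/(C\ep)}$ and $\overline V\ge e^{-2L}$. In the region of \eqref{eq:slave}, both exponentials are $o(1)\overline V$. This proves \eqref{eq:slave}.

\step3 The first inequality in \eqref{eq:claim} cannot fail at $\bar t$. Otherwise $v=\overline Ve^Z$ at a point with $|x|<\mathcal R(\bar t)/2$. At this point, \eqref{eq:Z}, \eqref{eq:Vbar} and \eqref{eq:GG0} give
\[
G_0\ge1-\tfrac14\overline V-o(1).
\]
This is impossible inside, where $\frac12<\overline V\le v\le2$ and so $G_0<0$. It is impossible outside if $\overline V\ge\frac1{16}$, because $G_0\le1-\overline V$ there. If $\overline V<\frac1{16}$, then $x>X_++1$ and $Z$ vanishes near the point, so that $G\ge1-\frac14\overline V$. But \eqref{eq:slave} gives
\[
G\le1-b_{22}v+b_{21}(\rho_1-p)\le1-\big(b_{22}-b_{21}b_{12}-o(1)\big)\overline V=1-(1-o(1))\overline V,
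\]
again a contradiction.

Thus \eqref{eq:claim} holds, and so does its reflection in $x$. The bound $|X_\pm|\le m+C$ follows from Lemma \ref{lem:KPP}(a) for large $t$, and from \eqref{eq:Vbar} for bounded $t$.

\subsection{The lower bound}

Let $V$ solve \eqref{eq:KPP} with initial value $\one_{[-L_0,L_0]}$. By comparison with translates of $V^0$, we have $V(t,x)\ge\underline V(t,|x|)$. Moreover,
\begin{equation}\label{eq:near}
V\ge C^{-1}\quad\text{and}\quad|V_x|\le C\qquad\text{for }\xi\le1.
\end{equation}
For $t\ge1$ this follows from $|X_\pm|\le m+C$ and Lemma \ref{lem:KPP}(a). For $t\le1$ it follows from $|X_\pm|\le S+2$, since $L_0$ is large.

If $1\le\xi\le t$, we apply \eqref{eq:near} at time $t-\xi$, on a unit interval at distance at most $(S+1)\xi$ from $x$. As $V$ is a supersolution of the heat equation, this gives $V(t,x)\ge e^{-C\xi}$. By Proposition \ref{prop:edges}(c), we deduce that
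\[
b_{23}w\le\tfrac14V+e^{-t}\qquad\text{for }\xi\ge1,
\]
where the term $e^{-t}$ covers the range $\xi\ge t$. Let $B=\max\{b_{22},2K^2\}$. For $\xi\ge1$ we have $G\ge1-Bv-b_{23}w$, because $p\le\rho_1$. For $\xi\le1$ we use \eqref{eq:GG0} and \eqref{eq:near}. In both cases,
\[
G\ge1-Bv-\tfrac14V-e^{-t}-M\one_{\{|\xi|\le\sqrt\ep\}}.
\]
On the other hand, by \eqref{eq:Z} and \eqref{eq:near}, the function $\phi=\frac1{4B}\exp(e^{-t}-1-Z)\,V$ satisfies $B\phi\le\frac14V$ and
\[
\phi_t-\phi_{xx}\le\phi\big(1-\tfrac12V-e^{-t}-M\one_{\{|\xi|\le\sqrt\ep\}}\big).
\]
Since $\phi\le v$ at $t=0$, the comparison principle gives $v\ge\phi\ge V/(12B)$. This completes the proof of Proposition \ref{prop:front}. \qed

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.

\bibitem{BH} H. Berestycki and F. Hamel, Generalized travelling waves for reaction-diffusion equations, Contemp. Math. 446 (2007), 101--123.

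\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44 (1983), no. 285.

\bibitem{Ca} C. Carr\`ere, Spreading speeds for a two-species competition-diffusion system, J. Differential Equations 264 (2018), 2133--2156.

\bibitem{Chen} X. Chen, Generation and propagation of interfaces in reaction-diffusion systems, Trans. Amer. Math. Soc. 334 (1992), 877--913.

\bibitem{CM} L. Contento and M. Mimura, Complex pattern formation driven by the interaction of stable fronts in a competition-diffusion system, arXiv:1804.03951.

\bibitem{Ga} R. A. Gardner, Existence and stability of travelling wave solutions of competition models: a degree theoretic approach, J. Differential Equations 44 (1982), 343--364.

\bibitem{GGN} J. Garnier, T. Giletti and G. Nadin, Maximal and minimal spreading speeds for reaction diffusion equations in nonperiodic slowly varying media, J. Dynam. Differential Equations 24 (2012), 521--538.

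\bibitem{GGM} T. Giletti, L. Girardin and H. Matano, Spreading properties of the Fisher--KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size, arXiv:2407.21549.

\bibitem{GL} L. Girardin and K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, Proc. Lond. Math. Soc. 119 (2019), 1279--1335.

\bibitem{HM} A. Hagberg and E. Meron, Pattern formation in non-gradient reaction-diffusion systems: the effects of front bifurcations, Nonlinearity 7 (1994), 805--835.

\bibitem{HN} F. Hamel and G. Nadin, Spreading properties and complex dynamics for monostable reaction-diffusion equations, Comm. Partial Differential Equations 37 (2012), 511--537.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, Netw. Heterog. Media 8 (2013), 275--289.

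\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HNM} D. Hilhorst, Y. Nishiura and M. Mimura, A free boundary problem arising in some reacting-diffusing system, Proc. Roy. Soc. Edinburgh Sect. A 118 (1991), 355--378.

\bibitem{IMN} H. Ikeda, M. Mimura and Y. Nishiura, Global bifurcation phenomena of travelling wave solutions for some bistable reaction-diffusion systems, Nonlinear Anal. 13 (1989), 507--526.

\bibitem{K} Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, SIAM J. Math. Anal. 26 (1995), 340--363.

\bibitem{KF} Y. Kan-on and Q. Fang, Stability of monotone travelling waves for competition-diffusion equations, Japan J. Indust. Appl. Math. 13 (1996), 343--349.

\bibitem{LWY} K.-Y. Lam, C.-H. Wu and X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.

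\bibitem{LLL1} Q. Liu, S. Liu and K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts I: a geometric optics approach, Discrete Contin. Dyn. Syst. 40 (2020), 3683--3714.

\bibitem{LLL2} Q. Liu, S. Liu and K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts II: exponentially decaying initial data, J. Differential Equations 303 (2021), 407--455.

\bibitem{LLL3} Q. Liu, S. Liu and K.-Y. Lam, Stacked invasion waves in a competition-diffusion model with three species, J. Differential Equations 271 (2021), 665--718; arXiv:1910.04217.

\bibitem{PWZ} R. Peng, C.-H. Wu and M. Zhou, Sharp estimates for the spreading speeds of the Lotka-Volterra diffusion system with strong competition, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 507--547.

\bibitem{PKTS} S. Petrovskii, K. Kawasaki, F. Takasu and N. Shigesada, Diffusive waves, dynamical stabilization and spatio-temporal chaos in a community of three competitive species, Japan J. Indust. Appl. Math. 18 (2001), 459--481.

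\bibitem{SK} N. Shigesada and K. Kawasaki, Biological Invasions: Theory and Practice, Oxford University Press, 1997.

\end{thebibliography}

\end{document}
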